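\documentclass[11pt,reqno]{amsart}

\usepackage[margin=35mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Op}{Op}

\def\a{\mathfrak{a}}
\def\g{\mathfrak{g}}
\def\lg{{{}^L\!\g}}
\def\lgp{{}^L\!\g'}
\def\lh{{}^L\mathfrak{h}}
\def\ln{{}^L\mathfrak{n}}
\def\lhn{{}^L\hat{\mathfrak{n}}}
\def\lhb{{}^L\hat{\mathfrak{b}}}
\def\lhN{{}^L\!\hat N}
\def\LL{\mathcal{L}}
\def\M{\mathcal{M}}
\def\PP{\mathcal{P}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\CP{\mathbb{P}^1}
\def\hc{h^\vee}

\begin{document}

\title[Affine opers and normal operators]{Quasi-canonical forms of affine opers\\ and normal operators}
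\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lacroix, Vicedo and Young that a meromorphic affine oper has a quasi-canonical form, unique up to twisted derivatives, and hence that hypergeometric integrals of its coefficients are gauge invariant. Earlier proofs rest on the loop realisation of the affine algebra and on the theorem of Kostant and Kac that cyclic elements are regular semisimple. We use neither. The necessary properties of the principal subalgebra follow in a few lines from the identity $\|Ty\| = \|T^*y\|$ for a normal operator $T$. One triangular system of equations then gives both the quasi-canonical form and its residual gauge freedom.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and overview}\label{sec: intro}

Let $\lg$ be a Kac-Moody algebra and let $p_{-1}$ be the sum of its negative Chevalley generators. Consider connections $d + (p_{-1} + b(z))dz$ on $\CP$, with $b$ a meromorphic function valued in the (completed) positive Borel subalgebra. Their orbits under gauge transformations generated by the positive root spaces are called \emph{$\lg$-opers}. In finite types every orbit has a distinguished representative, whose coefficients serve as coordinates on the space of opers \cite{DS}.

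Opers of affine type were introduced in \cite{BF,Fre}. Feigin and Frenkel \cite{FF} conjectured that they describe the spectrum of the Gaudin model of the Langlands dual algebra $\g$, which raises the problem of finding functions on the space of affine opers. The main result of Lacroix, Vicedo and Young \cite[Theorem 3.7 and Corollary 3.13]{LVY} addresses this problem as follows.
\begin{enumerate}[(i)]
\item Every affine oper has a \emph{quasi-canonical} representative
\begin{equation}\label{qcf}
d + \Bigg( p_{-1} - \frac{\varphi}{\hc}\rho + \sum_{j\in E} v_j p_j \Bigg) dz.
\end{equation}
Here $\rho$ measures the principal grade, $\hc$ is the Coxeter number of $\lg$, and the $p_j$, labelled by the positive exponents, span the positive part of the principal subalgebra. The oper determines $\varphi$ and $v_1$. It determines each remaining $v_j$ exactly up to a twisted derivative $f_j' - j\varphi f_j/\hc$.
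\item Consequently, if $\varphi = \PP'/\PP$ with $\PP(z) = \prod_i (z-z_i)^{k_i}$, then the integrals of $\PP^{-j/\hc} v_j\, dz$ over twisted cycles depend only on the oper.
\end{enumerate}
The purpose of this paper is to give a simpler proof of these statements.

\bigskip

Let us first describe what the known proofs involve. Statement (i) is proved in \cite{LVY} and discussed further in \cite[\S8.2]{Lac} and \cite{You}. Its counterparts for $\varphi = 0$ go back to Drinfel'd and Sokolov \cite[\S6]{DS}; see also \cite{HM,BF,Wu,LWZZ}. All these treatments start from two facts about the quotient $\LL$ of the derived algebra $[\lg,\lg]$ by its centre:
\begin{equation}\label{two facts}
\LL = \ker \ad_{p_{-1}} \oplus \operatorname{im} \ad_{p_{-1}}, \qquad \text{$\ker \ad_{p_{-1}}$ is abelian}.
\end{equation}
These facts carry most of the weight. They are obtained by realising $\LL$ as a twisted loop algebra of a finite-dimensional simple Lie algebra and showing that $p_{-1}$ evaluates to a regular semisimple element, a theorem of Kostant \cite{Kos} extended to twisted types by Kac; see \cite[Chapter 14]{Kac}. Given \eqref{two facts}, the proof in \cite{LVY} has three stages: a recursion producing a gauge transformation, a second transformation removing a central term, and a further induction identifying the residual freedom.

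We shorten both parts. For the first, we stay inside $\LL$ and use its standard inner product. The operator $\ad_{p_{-1}}$ is normal, so its kernel is the orthogonal complement of its image. (In finite dimensions, the idea of making the cyclic element normal is Kostant's \cite{Kos}.) The key observation is that the same reasoning also gives commutativity. The kernel $\a$ has nothing in grade zero, so \emph{every} homogeneous element of $\a$ acts by a normal operator. As a result,
\begin{equation*}
[\a_m, \a_{n-m}] = 0 \quad\Longrightarrow\quad [\a_m,\a_n] = 0,
\end{equation*}
and Euclid's algorithm reduces every pair of positive grades to a pair containing $0$.

For the second part, we run the Drinfel'd-Sokolov recursion once, leaving as a free parameter the component of the gauge parameter that commutes with $p_{-1}$. Existence of a solution gives the quasi-canonical form, and uniqueness of the solution gives the residual freedom.

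Beyond the basic properties of Kac-Moody algebras, the only result we quote is the positivity of the standard Hermitian form, Theorem \ref{thm: positivity}. It holds for all symmetrisable Kac-Moody algebras and makes no reference to $p_{-1}$.

\bigskip

The plan is the following.

In \S\ref{sec: algebra} we fix notation and prove the form of \eqref{two facts} that we need, Lemma \ref{lem: principal}.

In \S\ref{sec: opers} we define opers and prove statements (i) and (ii), as Theorem \ref{thm: main} and Corollary \ref{cor: integrals}.

In \S\ref{sec: discussion} we compare the argument with its closest predecessors and record some variants.

\section{The affine algebra $\lg$ and its Hermitian form}\label{sec: algebra}

\subsection{Cartan data and principal gradation}\label{sec: Cartan}
We follow the notation of \cite{LVY}, although Langlands duality plays no role here and $\lg$ may be any Kac-Moody algebra of affine type, twisted or not.

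Write $\lg = \ln_- \oplus \lh \oplus \ln_+$. For $i = 0,\dots,\ell$ we have the simple roots $\check\alpha_i$, the linearly independent simple coroots $\alpha_i \in \lh$, and the Chevalley generators $\check e_i$, $\check f_i$. They obey
\begin{equation}\label{relations}
[x,\check e_i] = \langle x,\check\alpha_i\rangle \check e_i, \qquad
[x,\check f_i] = -\langle x,\check\alpha_i\rangle \check f_i, \qquad
[\check e_i,\check f_j] = \delta_{ij}\alpha_i
\end{equation}
for $x\in\lh$. The centre of $\lg$ is the common kernel of the simple roots. It is spanned by $\delta = \sum_i a_i\alpha_i$, where the $a_i$ are coprime positive integers. The derived algebra is $\lgp = \ln_- \oplus \lh' \oplus \ln_+$, where $\lh'$ is the span of the $\alpha_i$.

Fix $\rho\in\lh$ with $\langle\rho,\check\alpha_i\rangle = 1$ for all $i$; then $\lh = \lh'\oplus\CC\rho$. The eigenspaces $\lg_n$, $n \in \ZZ$, of $\ad_\rho$ are finite-dimensional and form the \emph{principal gradation}. We have $\lg_0 = \lh$, and the $\check e_i$ and $\check f_i$ are bases of $\lg_1$ and $\lg_{-1}$ respectively. Set
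\begin{equation}\label{p pm 1}
p_{-1} \coloneqq \sum_{i=0}^\ell \check f_i, \qquad p_1 \coloneqq \sum_{i=0}^\ell a_i\check e_i, \qquad\text{so that}\quad [p_1,p_{-1}] = \delta.
\end{equation}
The Lie algebra $\LL \coloneqq \lgp/\CC\delta$ inherits the gradation. For $n\neq 0$ we identify $\LL_n = \lgp_n = \lg_n$.

\subsection{Hermitian form}\label{sec: Hermitian}
The elements $a_i^{1/2}\check e_i$ and $a_i^{-1/2}\check f_i$ are again Chevalley generators. Let $x\mapsto x^*$ be the antilinear involution of $\lgp$ which exchanges them for each $i$ and satisfies $[x,y]^* = [y^*,x^*]$. (It is minus the compact involution of \cite[\S2.7]{Kac} for these generators.) It fixes each $\alpha_i$ and reverses the gradation. The rescaling is chosen so that
\begin{equation*}
p_{-1}^* = p_1.
\end{equation*}
Let $(\cdot|\cdot)$ be the standard invariant bilinear form, and put $(x|y)_0 \coloneqq (x|y^*)$.

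\begin{theorem}[{\cite{KP}, \cite[Theorem 11.7(a)]{Kac}}]\label{thm: positivity}
The Hermitian form $(\cdot|\cdot)_0$ is positive definite on $\ln_-\oplus\ln_+$.
\end{theorem}

Distinct grades are orthogonal for $(\cdot|\cdot)_0$. On $\lh'$ its Gram matrix $(\alpha_i|\alpha_j)$ is a symmetrised affine Cartan matrix, so there the form is positive semidefinite with radical $\CC\delta$ \cite[Chapter 4]{Kac}. Therefore $(\cdot|\cdot)_0$ descends to an inner product on $\LL$, whose norm we write as $\|\cdot\|$. The involution descends too.

Invariance of $(\cdot|\cdot)$ gives $([x,y]\,|\,w)_0 = (y\,|\,[x^*,w])_0$, \emph{i.e.} $\ad_{x^*}$ is the adjoint of $\ad_x$. If $x\in\LL$ satisfies $[x,x^*]=0$ then these two operators commute, and so for all $y\in\LL$
\begin{equation}\label{normal}
\big\|[x,y]\big\|^2 = \big(y \,\big|\, [x,[x^*,y]]\big)_0 = \big\|[x^*,y]\big\|^2.
\end{equation}

\subsection{Principal subalgebra}\label{sec: principal}
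Let $\a = \bigoplus_n \a_n$ be the centraliser of $p_{-1}$ in $\LL$. It is a graded subalgebra. By \eqref{relations} we have
\begin{equation*}
[x,p_{-1}] = -\sum_{i=0}^\ell \langle x,\check\alpha_i\rangle \check f_i \quad (x\in\lh'), \qquad [\check e_i,p_{-1}] = \alpha_i.
\end{equation*}
The first formula shows that $\a_0 = 0$, so every $\a_n$ may be regarded as a subspace of $\lgp_n$.\footnote{For $n\neq0$ these are the spaces $\a_n$ of \cite{LVY}. There $\delta$ and $\rho$ are adjoined in grade zero, which we do not do.} The second shows that $\ad_{p_{-1}} : \lg_1\to\lh'$ is bijective. Hence $\a_1 = \CC p_1$, and
\begin{equation}\label{kernel}
\ker\big(\ad_{p_{-1}} : \ln_+ \to \lgp\big) = \bigoplus_{n\geq2}\a_n.
\end{equation}

The multiset $E$ of \emph{positive exponents} contains each $n\geq1$ with multiplicity $\dim\a_n$. Put $E_{\geq2} \coloneqq E\setminus\{1\}$, and extend $p_1$ in any way to a basis $\{p_j\}_{j\in E}$ of $\bigoplus_{n\geq1}\a_n$ with $p_j\in\a_j$.

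\begin{lemma}\label{lem: principal}
For all $m,n\geq0$ the following hold in $\lgp$:
\begin{enumerate}[\upshape(a)]
\item $\lgp_n = \a_n \oplus [p_{-1},\lg_{n+1}]$;
\item $[\a_m,\a_n] = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have just seen (a) for $n=0$, and (b) is trivial if $m$ or $n$ is zero. What remains concerns positive grades, so we may work in $\LL$. There $[p_1,p_{-1}]=0$, and \eqref{normal} with $x = p_{-1}$ shows that $\a$ is also the centraliser of $p_1$. In particular $\a^* = \a$.

(a) The orthogonal complement of the image of $\ad_{p_{-1}} : \LL_{n+1}\to\LL_n$ is the kernel of the adjoint map $\ad_{p_1} : \LL_n\to\LL_{n+1}$, and this kernel is $\a_n$.

(b) We use induction on $m+n$, and may suppose that $1\leq m\leq n$. Let $x\in\a_m$ and $y\in\a_n$. Since $x^*\in\a_{-m}$, we have $[x,x^*]\in\a_0=0$ and $[x^*,y]\in\a_{n-m}$. The inductive hypothesis for the pair $(m,n-m)$ gives $[x,[x^*,y]]=0$. Hence $[x,y]=0$ by \eqref{normal}.
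\end{proof}

\section{$\lg$-opers and their quasi-canonical forms}\label{sec: opers}

\subsection{Connections and gauge transformations}\label{sec: gauge}
Let $\M$ be the field of meromorphic functions on $\CP$, with coordinate $z$, and write $V(\M) \coloneqq V\otimes\M$ for a vector space $V$. We use the completions
\begin{equation*}
\lhn_+(\M) \coloneqq \prod_{n\geq1}\lg_n(\M), \quad
\lhb'_+(\M) \coloneqq \prod_{n\geq0}\lgp_n(\M), \quad
\hat\a_{\geq k}(\M) \coloneqq \prod_{n\geq k}\a_n(\M).
\end{equation*}
The component of grade $n$ of an element $x$ is written $x_{(n)}$.

Fix $\varphi\in\M$, the \emph{twist function}. Let $\op_{\lg}(\CP)^\varphi$ be the set of connections
\begin{equation}\label{connection}
\nabla = d + u\,dz, \qquad u = p_{-1} - \frac{\varphi}{\hc}\rho + b, \qquad b\in\lhb'_+(\M).
\end{equation}
Such a connection is \emph{quasi-canonical} if $b\in\hat\a_{\geq1}(\M)$, that is, if it has the form \eqref{qcf} with all $v_j\in\M$. The \emph{twisted differential} is
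\begin{equation*}
d^\varphi x \coloneqq (Dx)\,dz, \qquad Dx \coloneqq \partial_z x - \frac{\varphi}{\hc}[\rho,x].
\end{equation*}
In grade $n$ the operator $D$ acts as $\partial_z - n\varphi/\hc$, so it preserves both $\lg_n(\M)$ and $\a_n(\M)$.

The gauge group $\lhN_+(\M)$ has one element $\exp(m)$ for each $m\in\lhn_+(\M)$, and its product is given by the Baker-Campbell-Hausdorff formula. The element $g=\exp(m)$ acts by applying $e^{\ad_m}$ to $\partial_z+u$, where $[m,\partial_z] = -\partial_z m$. This is a group action by the same formula, and it is the usual gauge action $\nabla^g = d + gug^{-1}dz - (dg)g^{-1}$. Since $[m,\partial_z+u] = [m,p_{-1}]+[m,b]-Dm$, its effect on \eqref{connection} is to replace $b$ by
\begin{equation}\label{action}
b^g = b + \sum_{k\geq1}\frac{1}{k!}\ad_m^{k-1}\big([m,p_{-1}] + [m,b] - Dm\big) \in \lhb'_+(\M).
\end{equation}
The sum is finite in each grade. The set of \emph{$\lg$-opers} with twist function $\varphi$ is
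\begin{equation*}
\Op_{\lg}(\CP)^\varphi \coloneqq \op_{\lg}(\CP)^\varphi\big/\lhN_+(\M).
\end{equation*}

\subsection{Existence and residual gauge freedom}\label{sec: main}

\begin{theorem}[{\cite[Theorem 3.7]{LVY}}]\label{thm: main}
Every oper in $\Op_{\lg}(\CP)^\varphi$ contains a quasi-canonical connection.

Let $\nabla$ be quasi-canonical and $g\in\lhN_+(\M)$. Then $\nabla^g$ is quasi-canonical exactly when $g=\exp(f)$ with $f\in\hat\a_{\geq2}(\M)$, and for such $g$ one has $\nabla^g = \nabla - d^\varphi f$. In terms of \eqref{qcf}, with $f=\sum_{j\in E_{\geq2}}f_jp_j$, this reads
\begin{equation}\label{residual}
v_1\longmapsto v_1, \qquad v_j\longmapsto v_j - f_j' + \frac{j\varphi}{\hc}f_j \quad (j\in E_{\geq2}).
\end{equation}
\end{theorem}
\begin{proof}
Let $\pi : \lhn_+(\M)\to\hat\a_{\geq2}(\M)$ be the orthogonal projection onto the kernel \eqref{kernel}, extended $\M$-linearly in each grade. We claim the following.
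\begin{itemize}
\item[$(\star)$] \emph{For every $\nabla\in\op_{\lg}(\CP)^\varphi$ and every $f\in\hat\a_{\geq2}(\M)$ there is exactly one $m\in\lhn_+(\M)$ such that $\pi(m)=f$ and $\nabla^{\exp(m)}$ is quasi-canonical.}
\end{itemize}
Expand \eqref{action} in homogeneous components. The grades in $m$ are positive and those in $b$ are non-negative, so every term containing $m_{(k)}$ has grade at least $k$, apart from the term $[m_{(k)},p_{-1}]$, which has grade $k-1$. The conditions in $(\star)$ therefore take the form
\begin{equation*}
[m_{(n)},p_{-1}] + r_n \in \a_{n-1}(\M), \qquad \pi(m_{(n)}) = f_{(n)}, \qquad n\geq1,
\end{equation*}
where $r_n\in\lgp_{n-1}(\M)$ depends only on $\nabla$ and $m_{(1)},\dots,m_{(n-1)}$. Whatever $r_n$ is, Lemma \ref{lem: principal}(a) shows that the solutions $m_{(n)}$ of the first condition form one coset of $\ker\ad_{p_{-1}}$ in $\lg_n(\M)$. The second condition selects one point of this coset. So the system has a unique solution, found successively for $n=1,2,\dots$, which proves $(\star)$.

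Taking $f=0$ gives the first assertion of the theorem.

Now let $\nabla$ be quasi-canonical and $f\in\hat\a_{\geq2}(\M)$. We have $[f,p_{-1}]=0$ by \eqref{kernel}, and $[f,b]=[f,Df]=0$ by Lemma \ref{lem: principal}(b). Thus \eqref{action} reduces to $b^{\exp(f)} = b-Df$, and $\nabla^{\exp(f)} = \nabla-d^\varphi f$ is quasi-canonical. The unique solution in $(\star)$ is therefore $m=f$. Consequently, whenever $\nabla^{\exp(m)}$ is quasi-canonical we have $m=\pi(m)\in\hat\a_{\geq2}(\M)$.
\end{proof}

Equivalently, taking the coefficients $v_j$ of a quasi-canonical form gives a bijection
\begin{equation}\label{classification}
\Op_{\lg}(\CP)^\varphi \;\simeq\; \M \times \prod_{j\in E_{\geq2}} \M\Big/\Big(\partial_z-\frac{j\varphi}{\hc}\Big)\M.
\end{equation}

\subsection{Hypergeometric integrals}\label{sec: integrals}
Take distinct points $z_1,\dots,z_N\in\CC$ and numbers $k_1,\dots,k_N\in\CC$, and let
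\begin{equation*}
\varphi(z) = \sum_{i=1}^N\frac{k_i}{z-z_i}, \qquad \PP(z) = \prod_{i=1}^N(z-z_i)^{k_i}, \qquad X = \CC\setminus\{z_1,\dots,z_N\}.
\end{equation*}

\begin{corollary}[{\cite[Corollary 3.13]{LVY}}]\label{cor: integrals}
Let $j\in E_{\geq2}$, and let $\gamma$ be a closed contour in $X$ equipped with a single-valued branch of $\PP^{-j/\hc}$. The integral
\begin{equation*}
I_j^\gamma \coloneqq \int_\gamma \PP(z)^{-j/\hc}\,v_j(z)\,dz
\end{equation*}
takes the same value for all quasi-canonical forms of a given oper in which $v_j$ has no pole on $\gamma$. It does not change when $\gamma$ is deformed within $X$ avoiding the poles of $v_j$.
\end{corollary}
\begin{proof}
If $v_j$ and $\tilde v_j$ come from two such forms, then $v_j-\tilde v_j = f_j'-j\varphi f_j/\hc$ for some $f_j\in\M$, by \eqref{residual}. A pole of $f_j$ in $X$ would produce a pole of $v_j-\tilde v_j$ of order one higher, so $f_j$ is holomorphic along $\gamma$. The two integrands differ by $d\big(\PP^{-j/\hc}f_j\big)$, whose integral over $\gamma$ is zero. The last assertion is Cauchy's theorem.
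\end{proof}

\section{Discussion}\label{sec: discussion}

\subsection{Cyclic elements and the loop realisation}
In the usual approach to \eqref{two facts}, commutativity comes from the fact that the centraliser of a regular semisimple element is a Cartan subalgebra. That is why one passes to a finite-dimensional simple Lie algebra, equipped in twisted types with an outer automorphism, and proves regularity there. The induction in Lemma \ref{lem: principal}(b) replaces all of this. We have not seen that induction elsewhere. Part (a) of the lemma is Kostant's normality argument \cite{Kos}, carried out in $\LL$.

The input we use instead, Theorem \ref{thm: positivity}, is more elementary. It is proved in \cite[Chapter 11]{Kac} by an induction on the height of a root, using a Casimir identity, and needs neither the classification of affine algebras nor their loop realisation. If the loop realisation is granted, then positivity is evident, because the form is the average over the unit circle of the Hermitian form attached to a compact real form.

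The loop realisation does give more than Lemma \ref{lem: principal}: it also yields the numerical values of the exponents. These do not enter Theorem \ref{thm: main}, where $E$ is defined by the dimensions of the $\a_n$, just as in \cite{LVY}.

\subsection{The Drinfel'd-Sokolov recursion}
Solving for the gauge parameter one grade at a time is the method of \cite[\S6]{DS}. For $\varphi=0$ it is also known that a side condition makes the solution unique. Hollowood and Miramontes \cite[Proposition 2.1]{HM} take the parameter orthogonal to the principal subalgebra, which is analogous to the choice $f=0$ in $(\star)$. Wu \cite[Proposition 3.1]{Wu} uses a different condition, and treats the central term within the first step of the recursion, as we do; see also \cite[Lemma 3.1]{LWZZ}.

What $(\star)$ adds is that the side condition is allowed to vary. The solutions then exhaust the gauge transformations leading to quasi-canonical form, and for a connection already in that form they can be written down at once. This removes the second induction of \cite{LVY}, and we never need to know anything about the nonlinear terms $r_n$ except which variables they involve.

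\subsection{Other coefficient algebras, curves and the centre}
In \S\ref{sec: gauge} and \S\ref{sec: main} we used only that $\M$ is a commutative $\CC$-algebra with a derivation. Theorem \ref{thm: main} and \eqref{classification} therefore hold equally for functions regular at a given point, for smooth functions on the circle, and for meromorphic functions on a coordinate chart $U$ of any Riemann surface.

The last case is \cite[Theorem 6.1]{LVY}, from which the description of opers on curves in \cite[\S6]{LVY} is derived. As computed there, a change of coordinate $t=\mu(s)$, followed by conjugation by $(\mu')^\rho$, replaces $\varphi$ by $(\varphi\circ\mu)\mu'+\hc\mu''/\mu'$ and $v_j$ by $(v_j\circ\mu)(\mu')^{j+1}$. So $d-\varphi\,dt/\hc$ is a connection on the canonical bundle $\Omega$ of $U$. The factors in \eqref{classification} become the meromorphic sections of $\Omega^2$ and the twisted de Rham cohomologies of the bundles $\Omega^j$, $j\in E_{\geq2}$.

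Finally, if $\lg$ is replaced by $\lg/\CC\delta$, then Lemma \ref{lem: principal} still holds and the kernel \eqref{kernel} acquires the summand $\a_1$. The same proof, with $\hat\a_{\geq1}(\M)$ in place of $\hat\a_{\geq2}(\M)$, shows that $v_1$ is then also defined exactly up to a twisted derivative. This recovers \cite[Corollary 3.9]{LVY}.

\end{document}
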